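# LOCAL LIMIT THEOREMS AND LARGE DEVIATIONS FOR URN MODELS WITH ARBITRARY INDEPENDENT BALLS

Claude

*Autonomous unpublished manuscript*

The number of distinct values among independent random variables is shown to satisfy a local limit theorem with error $O(1/\mathrm{Var})$, with an absolute constant and no assumption on the individual distributions. We also obtain Edgeworth expansions of every order, and a saddle-point formula with optimal relative error. The formula holds from a constant multiple of the variance below the mean through the whole upper tail, and this range is best possible up to the value of the constant.

**1. Introduction.** Rényi [20] proved that when balls are thrown independently into equally likely urns, the number $Z$ of occupied urns is asymptotically normal as soon as its variance tends to infinity. For unequal probabilities, normal approximations were obtained by Quine and Robinson [19] for nearly uniform finite schemes, and by Karlin [9] and Dutko [5] for a fixed infinite scheme. Hwang and Janson [7] unified these cases. Write $\mu$ and $\sigma^2$ for the mean and variance of $Z$, and $\varphi$ for the standard normal density. They showed that *if all balls have the same distribution, then*

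$$\sup_{m\in\mathbb Z}\left|\mathbb P(Z=m)-\frac1\sigma\varphi\Big(\frac{m-\mu}{\sigma}\Big)\right|\le \frac{C}{\sigma^2},\tag{1.1}$$

*where $C$ is an absolute constant.* Barbour [2] gave a probabilistic proof for the infinite scheme, added a bound in total variation, and treated the urns containing a given number of balls.

Finer or more general results have required further hypotheses. In the equiprobable scheme, Vatutin and Mikhailov [22] showed that the generating function has only real zeros, so that the theory of independent summands applies. Edgeworth expansions for generalized urn models are given by Mirakhmedov, Jammalamadaka and Mohamed [18], and by Mirakhmedov [17], who allows several types of balls. The general bounds in [17] depend on the number of types, contain an integral of the characteristic function that must be estimated model by model, and do not cover a fixed infinite scheme. For balls with different distributions, Mikhailov gave sufficient conditions for asymptotic normality [14, 15] and bounds for Poisson approximation [16].

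We prove that (1.1) *remains true when every ball has its own, arbitrary, distribution.* Moreover, (1.1) determines $\mathbb P(Z=m)$ asymptotically only when $|m-\mu|=O(\sigma\sqrt{\log\sigma})$. We give a formula with a relative error term for all $m\ge\mu-c\sigma^2$ below the maximum of $Z$, and show that it is false if $c$ is replaced by a large constant. Hwang and Janson remarked that their method could be extended to moderate and large deviations. We know of no earlier result that is uniform in the distribution over this range, even for identically distributed balls.

When all balls are different, Poissonization no longer leads to an integral of fixed dimension. We use instead the inequality

$$|\psi(t)|\le|\psi(t')|^2\qquad(|t|\le\pi,\ |t'|\le\varepsilon|t|),\tag{1.2}$$

where $\psi$ is the characteristic function of an exponential tilt of $Z$, together with the fact that $\mathbb E y^Z\neq0$ for $\Re y>1/2$. Limit theorems have been derived from zero-free regions in [8, 10, 13]. By itself, a zero-free neighborhood of $1$ gives a normal approximation with error $O(\sigma^{-1}\log n)$, where $n$ is the degree (Michelen and Sahasrabudhe [13]). Inequality (1.2) removes the dependence on $n$ and also provides the local information.

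Several tools are borrowed. The zero-free regions come from the contraction method of Asano [1] and Ruelle [21]; see [3] for related applications to covering polynomials. The superposition of two copies, and the decomposition of a not-all-equal constraint into pairs, follow the winding method of McQuillan [12], of which we need a version with some slack. Conditioning to produce independent summands goes back at least to Dobrushin and Tirozzi [4]. The use of positive harmonic differences of $\log|\mathbb E e^{zZ}|$ is taken from [13].

The results are stated in Section 2. Section 3 treats the zeros, Sections 4 and 5 prove (1.2), and Sections 6 and 7 deduce the limit theorems. Section 8 contains the counterexample, and Section 9 extends the results to balls thrown in groups.

*Notation.* The letters $C$ and $c$ stand for positive absolute constants that may change between occurrences; constants with numerical subscripts are fixed. Constants implied by $O$ and $\asymp$ are absolute unless a subscript shows a dependence.

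**2. Results.** Let $X_1,\dots,X_n$ be independent real random variables with arbitrary distributions, and let $Z$ be the number of distinct values among them. We regard $X_i$ as the urn receiving ball $i$. Put $\mu:=\mathbb EZ$ and $\sigma^2:=\operatorname{Var}Z$, and assume throughout that $\sigma>0$.

THEOREM 2.1. *The bound (1.1) holds for all $n$ and all independent $X_1,\dots,X_n$.*

For real $s$, define

$$K(s):=\log\mathbb Ee^{sZ},\qquad \mathbb P_s(Z=m):=e^{sm-K(s)}\,\mathbb P(Z=m).$$

The tilted law $\mathbb P_s$ has mean $\mu_s:=K'(s)$ and variance $\sigma_s^2:=K''(s)$. We denote its characteristic function by $\psi_s$. Let $m^*$ be the largest value that $Z$ takes with positive probability.

THEOREM 2.2. *There is an absolute constant $c_1>0$ such that, for every integer $m$ with $\mu-c_1\sigma^2\le m<m^*$, the equation $K'(s)=m$ has a unique real solution, and*

$$\mathbb P(Z=m)=\frac{e^{K(s)-sm}}{\sqrt{2\pi}\,\sigma_s}\big(1+O(\sigma_s^{-2})\big).\tag{2.1}$$

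Both theorems rest on the following estimates.

THEOREM 2.3. *There is an absolute constant $s_0>0$ such that, for all $s\ge-s_0$,*

$$|K^{(k)}(s)|\le k!\,C^k\sigma_s^2\qquad(k\ge2),\tag{2.2}$$

$$|\psi_s(t)|\le e^{-c\sigma_s^2t^2}\qquad(|t|\le\pi).\tag{2.3}$$

They also give a complete expansion. Let $\lambda_k:=K^{(k)}(s)/\sigma_s^2$, and define polynomials $P_j$ by

$$\exp\Big(\sum_{k\ge3}\frac{\lambda_k}{k!}v^k\eta^{k-2}\Big)=\sum_{j\ge0}P_j(v)\eta^j.\tag{2.4}$$

Let $Q_j(x)$ be obtained from $P_j(v)$ by replacing each $v^k$ by the Hermite polynomial $H_k(x):=(-1)^k\varphi^{(k)}(x)/\varphi(x)$. Thus $Q_0=1$ and $Q_1(x)=\lambda_3(x^3-3x)/6$.

THEOREM 2.4. *For every integer $\ell\ge0$, all $s\ge-s_0$ and all $m\in\mathbb Z$, with $x:=(m-\mu_s)/\sigma_s$,*

$$\sigma_s\mathbb P_s(Z=m)=\varphi(x)\sum_{j=0}^{\ell}\frac{Q_j(x)}{\sigma_s^{j}}+O_\ell(\sigma_s^{-\ell-1}).$$

COROLLARY 2.5. *Let $\sigma\ge1$ and $x_m:=(m-\mu)/\sigma$. If $|x_m|\le c_1\sigma$, then*

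$$\mathbb P(Z=m)=\frac{\varphi(x_m)}{\sigma}\,e^{O(|x_m|^3/\sigma)}\Big(1+O\Big(\frac{1+|x_m|}{\sigma}\Big)\Big).\tag{2.5}$$

*Moreover, $\sum_{m\in\mathbb Z}|\mathbb P(Z=m)-\varphi(x_m)/\sigma|\le C/\sigma$. In particular, $(Z-\mu)/\sigma$ is asymptotically standard normal along any sequence of models with $\sigma\to\infty$.*

The lower bound on $m$ in Theorem 2.2 cannot be dropped.

THEOREM 2.6. *There are an absolute constant $C_1$ and a sequence of finite urn models and integers $m\ge\mu-C_1\sigma^2$ with the following properties. The equation $K'(s)=m$ has a solution $s\ge-C_1$, both $\sigma$ and $\sigma_s$ tend to infinity, and*

$$\mathbb P(Z=m)=o\big(e^{K(s)-sm}/\sigma_s\big).$$

We do not determine the best values of $c_1$ and $s_0$.

REMARK 2.1 (*Order of the errors*). If $X_1=0$ and $X_i\in\{0,i\}$ for $i\ge2$, then $Z-1$ is an arbitrary sum of independent indicators. Binomial laws therefore show that the error terms in Theorems 2.1 and 2.2 have the best possible order.

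REMARK 2.2 (*Reduction to finitely many urns*). Replace $X_i$ by $\lfloor kX_i\rfloor/k$, truncated to $[-k,k]$. Almost surely, $Z$ is unchanged for all large $k$. The probability generating functions, which have degree at most $n$, thus converge locally uniformly. Hence it suffices to prove Propositions 3.2 and 5.1 below for a finite set $\mathcal J$ of urns; for the former we use Hurwitz's theorem.

**3. Zeros of the generating function.** Call a polynomial *stable* if it has degree at most one in each variable and does not vanish when all its variables lie in the closed unit disc. A *uniform sign* is a random variable taking the values $\pm1$ with equal probability.

LEMMA 3.1. *Split the variables of a stable polynomial $F$ into groups. Substitute for these groups independent random vectors, each of one of the following types:*

(i) *$(\mathbf 1_{\{X\ne j\}})_{j\in\mathcal J}$, where $X$ takes values in the finite set $\mathcal J$;*

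(ii) *one uniform sign;*

(iii) *two uniform signs with an arbitrary correlation $\rho$.*

*Then $\mathbb EF\ne0$.*

PROOF. It suffices to show that averaging over one group preserves stability. Fix all other variables in the closed unit disc.

(i) Setting all variables of the group except the $j$th equal to $1$ gives a function $a_j+b_j\zeta_j$ with $|b_j|<|a_j|$. Thus $\Re\big(a_j/(a_j+b_j)\big)>1/2$, and

$$\frac{\mathbb EF}{F(1,\dots,1)}=\sum_j\mathbb P(X=j)\frac{a_j}{a_j+b_j}\ne0.$$

(ii) The average is $F(0)\ne0$.

(iii) Write $F=a+b\zeta_1+b'\zeta_2+d\zeta_1\zeta_2$. Since $F(z,z)$ has no zero in the closed unit disc, $|d|<|a|$. The average is $a+\rho d\neq0$. □

PROPOSITION 3.2. *If $\Re y>1/2$, then $\mathbb Ey^Z\ne0$.*

PROOF. With $\zeta_{ij}:=\mathbf 1_{\{X_i\ne j\}}$,

$$y^Z=\prod_{j\in\mathcal J}\Big(y+(1-y)\prod_i\zeta_{ij}\Big).$$

This is a stable polynomial in the $\zeta_{ij}$, because $|1-y|<|y|$. Apply Lemma 3.1. □

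Since $e^{-1/4}\cos(1/2)>1/2$, the function $K$ extends analytically to the half-strip

$$\Re z>-1/4,\qquad|\Im z|<1/2.\tag{3.1}$$

**4. Sign systems.** We now study an auxiliary model, which in Section 5 will describe two superposed copies of the allocation.

A *sign system* is a finite set of *slots* with two partitions: one into nonempty *blocks*, and one into *links* of size one or two. Each slot $h$ carries a uniform sign $\omega_h$, and different links are independent. The two signs in a link of size two have correlation either $-1$, in which case the link is called *rigid*, or $3/5$.

Let $Y^-$ and $Y^+$ be the numbers of blocks whose signs are all negative and all positive, respectively. Put

$$T:=Y^-+Y^+,\qquad M(z_1,z_2):=\mathbb Ee^{z_1Y^-+z_2Y^+},\qquad a_0:=10^{-4}.$$

Reversing all signs shows that $M(z_1,z_2)=M(z_2,z_1)$. In particular, $M(a+\mathrm it,a-\mathrm it)$ is real for real $a$ and $t$.

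PROPOSITION 4.1. *There is an absolute constant $\varepsilon\in(0,1)$ such that every sign system satisfies*

$$|M(a+\mathrm it,a)|\le M(a+\mathrm it',a-\mathrm it')\tag{4.1}$$

*whenever $-\infty<a\le a_0$, $|t|\le\pi$ and $|t'|\le\varepsilon|t|$.*

Two singleton blocks joined by a rigid link contribute exactly $1$ to each of $Y^-$ and $Y^+$. Deleting them divides both sides of (4.1) by $e^{2a}$. *In Sections 4.1 and 4.2 we assume that all such pairs have been deleted.* Let $w_B$ be the probability that all signs in the block $B$ are negative, and let $W:=\sum_Bw_B$.

We use Finner's generalization of Hölder's inequality [6]: if $g_1,g_2,\dots$ are finitely many nonnegative functions of independent variables, and each variable is an argument of at most $k$ of them, then $\mathbb E\prod_ig_i\le\prod_i(\mathbb Eg_i^k)^{1/k}$. Consequently, if $N$ counts the events that occur in some family, and each link is involved in at most $k$ of the events, then

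$$\mathbb Ee^{xN}\le\exp\big((e^{kx}-1)\,\mathbb EN/k\big)\qquad(x\in\mathbb R).\tag{4.2}$$

Since $\mathbb ET=2W$, the case $k=2$ gives

$$\mathbb Ee^{xT}\le\exp\big((e^{2x}-1)W\big).\tag{4.3}$$

4.1. *A lower bound for the right-hand side.*

LEMMA 4.2. *If $0\le a\le a_0$ and $|t'|\le1/12$, then*

$$M(a+\mathrm it',a-\mathrm it')\ge M(a,a)\,e^{-288Wt'^2}.$$

PROOF. We have

$$e^{z_1Y^-+z_2Y^+}=\prod_B\Big(1+(e^{z_1}-1)\prod_{h\in B}\frac{1-\omega_h}2+(e^{z_2}-1)\prod_{h\in B}\frac{1+\omega_h}2\Big).$$

For $|z_1|,|z_2|\le1/3$, this is a stable polynomial in the $\omega_h$, since $2(e^{1/3}-1)<1$. Hence $M(z_1,z_2)\ne0$ by Lemma 3.1, and

$$L(z):=\log\frac{M(a+z,a-z)}{M(a,a)},\qquad L(0)=0,$$

is analytic for $|z|\le1/6$. It is even and has real Taylor coefficients. Since $M(a,a)\ge1$, (4.3) gives $\Re L(z)\le\log\mathbb Ee^{T/3}\le W$.

By the Borel–Carathéodory inequality, $|L(z)|\le2W$ for $|z|\le1/12$. As $L(0)=L'(0)=0$, Schwarz's lemma gives $|L(z)|\le288W|z|^2$ there. Finally, $L(\mathrm it')$ is real. □

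4.2. *An upper bound for the left-hand side.*

LEMMA 4.3. *If $0\le a\le a_0$ and $|t|\le\pi$, then*

$$|M(a+\mathrm it,a)|\le M(a,a)\,e^{-c_2Wt^2}.$$

PROOF. We reveal most of the signs, in such a way that $Y^-$ becomes a constant plus a sum of many independent indicators.

*Step 1: usable blocks.* Call a block $B$ *usable* if it has a slot $h_B$ of one of two types:

(a) the link of $h_B$ is not rigid (it may have size one);

(b) the link of $h_B$ is rigid, and its other slot $h_B'$ lies in a block $o(B)\ne B$ of size at least two.

Fix one such slot for each usable block. Put $D_B:=\{h_B\}$ in case (a) and $D_B:=\{h_B,h_B'\}$ in case (b).

Suppose that $B$ is not usable and $w_B>0$. Then $B$ contains no whole rigid link, so all its slots are rigidly linked to other blocks that are singletons. By our deletion, $|B|\ge2$. Each of these singletons is therefore usable, has weight $1/2\ge w_B$, and is linked only to $B$. It follows that the usable blocks have total weight at least $W/2$.

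*Step 2: witnesses.* To each usable $B$ we assign a set $R_B$ of *witness* slots with prescribed signs. In case (a), let $R_B$ be empty. In case (b), let $A:=o(B)$, and let $\Gamma(A)$ be the set of all blocks $\tilde B$ of type (b) with $o(\tilde B)=A$.

- If $|\Gamma(A)|\ge3$, fix a cyclic order on $\Gamma(A)$ and let $B_1,B_2$ be the two blocks following $B$. The witnesses are $h'_{B_1}$, with prescribed sign $+$, and $h'_{B_2}$, with prescribed sign $-$.
- If $|\Gamma(A)|\le2$, choose one slot of $A\setminus\{h_B'\}$ as witness, with prescribed sign $+$.

Let $E_B$ be the event that all signs in $B\setminus\{h_B\}$ are negative and that the witnesses of $B$ have their prescribed signs. Then

$$\mathbb P(E_B)\ge w_B/5.\tag{4.4}$$

Indeed, if there are two witnesses, they lie in distinct links that do not meet $B$, and they cost a factor $1/4$. A single witness costs a factor $1/2$ if its link does not meet $B$. Otherwise it is linked to a slot of $B\setminus\{h_B\}$, and costs a factor $1$ or $1/5$.

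Each slot is a witness for at most two blocks. Hence each link meets $B\cup R_B$ for at most six usable blocks $B$.

*Step 3: removing conflicts.* For distinct usable blocks, draw an arrow from $B$ to $\tilde B$ if the link of $h_B$ meets $\tilde B\cup R_{\tilde B}$, or if $\{B,\tilde B\}=\Gamma(A)$ for some $A$. At most $5+1$ arrows leave any block. Every subgraph of the underlying graph thus has a vertex of degree at most $12$, so the graph is $13$-colorable. Choose a color class $S$ of total weight at least $W/26$, and put

$$S':=\{B\in S:E_B\text{ occurs}\},\qquad N:=|S'|.$$

By (4.4), $\mathbb EN\ge W/130$. Then (4.2) with $k=6$ gives $\mathbb Ee^{-2N}\le e^{-W/800}$, while (4.3) gives $\mathbb Ee^{2aT}\le e^{W/2400}$. Let $\tilde{\mathbb P}$ be the probability measure with density $e^{aT}/M(a,a)$. Since $M(a,a)\ge1$, the Cauchy–Schwarz inequality yields

$$\tilde{\mathbb E}e^{-N}\le e^{-W/2400}.\tag{4.5}$$

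*Step 4: conditioning.* Reveal all signs outside $\bigcup_{B\in S}D_B$. There are no arrows within $S$, so these signs determine $S'$. Then reveal also the signs in $D_B$ for $B\in S\setminus S'$. The remaining signs are determined by the indicators

$$\eta_B:=\mathbf 1_{\{\omega_{h_B}=-1\}}\qquad(B\in S').$$

These belong to distinct links. Under $\mathbb P$ they are therefore conditionally independent, with means in $\{1/5,1/2,4/5\}$.

Only two kinds of blocks contain unrevealed slots. A block $B\in S'$ contains just one, namely $h_B$, and contributes $\eta_B$ to $Y^-$. A block $A=o(B)$, with $B\in S'$ of type (b), lies outside $S$. It contains a positive witness, and so contributes nothing to $Y^-$. If $|\Gamma(A)|\ge3$, it also contains a negative witness and contributes nothing to $Y^+$. If $|\Gamma(A)|\le2$, its only unrevealed slot is $h_B'$. Thus, given the revealed signs,

$$Y^-=\text{const}+\sum_{B\in S'}\eta_B,\qquad T=\text{const}+\sum_{B\in S'}b_B\eta_B,\qquad b_B\in\{0,1,2\}.$$

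The second formula shows that the $\eta_B$ are conditionally independent under $\tilde{\mathbb P}$ too, with means in $[1/10,9/10]$. For $p$ in this interval and $|t|\le\pi$,

$$|1-p+pe^{\mathrm it}|\le e^{-p(1-p)(1-\cos t)}\le e^{-t^2/100}.$$

By Jensen's inequality,

$$\frac{|M(a+\mathrm it,a)|}{M(a,a)}=\big|\tilde{\mathbb E}e^{\mathrm itY^-}\big|\le\tilde{\mathbb E}e^{-Nt^2/100}\le\big(\tilde{\mathbb E}e^{-N}\big)^{t^2/100},$$

and (4.5) completes the proof. □

Choose $\varepsilon>0$ with $\varepsilon\pi\le1/12$ and $288\varepsilon^2\le c_2$. Lemmas 4.2 and 4.3 then prove Proposition 4.1 for $0\le a\le a_0$.

4.3. *The case $a<0$.* We reduce this case to $a=0$, with no loss in the constants.

LEMMA 4.4. *For $d\ge1$, the indicator that $\omega_1,\dots,\omega_d\in\{\pm1\}$ are not all equal is a nonnegative linear combination of products*

$$\prod_{\{h,h'\}\in\Pi}(1+\kappa_{hh'}\omega_h\omega_{h'}),\tag{4.6}$$

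*where $\Pi$ is a set of disjoint pairs and $\kappa_{hh'}\in\{-1,3/5\}$.*

PROOF. Define the *symbol* of a function $g$ on $\{\pm1\}^d$ to be $\sum_\omega g(\omega)x^{\#\{h:\,\omega_h=1\}}$. Averaging $g$ over permutations of the coordinates preserves the symbol, and a symmetric function is determined by its symbol. Up to positive factors, the symbols of the products (4.6) are

$$(1+x)^i\,x^j\,(2+x+2x^2)^k,\qquad i+2j+2k=d.$$

Let $\mathcal C_d$ be the convex cone that they generate, so that $\mathcal C_d\,\mathcal C_e\subseteq\mathcal C_{d+e}$. Put $R_d^\pm:=(1+x)^d\pm(1+x^d)$. The symbol of our indicator is $R_d^-$, so it suffices to show that $R_d^\pm\in\mathcal C_d$.

We have $v:=1+x+x^2\in\mathcal C_2$ and $x(1+x)\in\mathcal C_3$. For $d\le3$,

$$R_1^-=0,\qquad R_2^-=2x,\qquad R_3^-=3x(1+x),$$

$$R_1^+=2(1+x),\qquad R_2^+=2v,\qquad R_3^+=(1+x)(2+x+2x^2).$$

For $d\ge4$, use induction and the identity $R_d^\pm=vR_{d-2}^\pm+x(1+x)R_{d-3}^\mp$. □

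PROOF OF PROPOSITION 4.1 FOR $a<0$. Write $e^{z_1Y^-+z_2Y^+}=\prod_B\chi_B$, where $\chi_B$ equals $e^{z_1}$, $e^{z_2}$ or $1$ according as the signs in $B$ are all negative, all positive or mixed. Then

$$M(a+z_1,a+z_2)=\mathbb E\prod_B\big(e^a\chi_B+(1-e^a)\mathbf 1_{\{B\text{ is mixed}\}}\big).$$

Expand the product. In each term, call $B$ *retained* if the factor $e^a\chi_B$ was chosen. Apply Lemma 4.4 to the other blocks, and call the resulting pairs *bridges*. Finally, write $\mathbb E$ as an average over independent uniform signs, with a factor $1+\rho\,\omega_h\omega_{h'}$ for each two-slot link of correlation $\rho$.

In each term, the two-slot links and the bridges form disjoint alternating paths and cycles. Slots of retained blocks lie in no bridge, so they are isolated or are endpoints of paths. Average over all the other slots, using

$$\tfrac12\sum_{\omega=\pm1}(1+\rho\,\omega'\omega)(1+\rho'\omega\omega'')=1+\rho\rho'\omega'\omega''.$$

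A cycle gives a nonnegative constant. A path with at most one retained endpoint gives $1$. A path with two retained endpoints $h,h'$ gives $1+\rho\,\omega_h\omega_{h'}$, where $\rho$ is a product of an odd number of elements of $\{-1,3/5\}$. Thus $\rho\in[-1,3/5]$, and this factor is a convex combination of the factors with $\rho=-1$ and $\rho=3/5$.

We have obtained a finite expansion

$$M(a+z_1,a+z_2)=\sum_\nu\gamma_\nu M_\nu(z_1,z_2),$$

where each $M_\nu$ belongs to a sign system and the coefficients $\gamma_\nu\ge0$ do not depend on $z_1,z_2$. Apply the case $a=0$ of (4.1) to each $M_\nu$ and sum. □

**5. The comparison inequality.** We return to the urn model and prove (1.2).

PROPOSITION 5.1. *If $s\ge-a_0$, $|t|\le\pi$ and $|t'|\le\varepsilon|t|$, then $|\psi_s(t)|\le|\psi_s(t')|^2$.*

PROOF. Let $(X_i')$ be an independent copy of $(X_i)$, with $Z'$ occupied urns. Let $\mathcal G$ be generated by the unordered pairs $\{X_i,X_i'\}$, $1\le i\le n$.

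For each $i$ with $X_i\ne X_i'$, place one slot in each of these two urns. Give the slot in $X_i$ the sign $+$ and the slot in $X_i'$ the sign $-$. Given $\mathcal G$, these pairs of slots are independent rigid links. An urn $j$ with $X_i=X_i'=j$ for some $i$ is occupied in both copies; discard all slots in such urns. The remaining slots, grouped into blocks by their urns, form a sign system given $\mathcal G$.

The number $U$ of urns occupied in at least one copy is $\mathcal G$-measurable, and

$$Z=U-Y^-,\qquad Z'=U-Y^+.$$

Proposition 4.1, applied to $(-s,-t,-t')$, gives

$$\big|\mathbb E\big(e^{s(Z+Z')+\mathrm itZ}\mid\mathcal G\big)\big|\le\mathbb E\big(e^{s(Z+Z')+\mathrm it'(Z-Z')}\mid\mathcal G\big).$$

Take expectations, use the independence of $Z$ and $Z'$, and divide by $e^{2K(s)}$. □

**6. Proof of Theorem 2.3.** The next lemma converts the comparison inequality into a bound in terms of the variance.

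LEMMA 6.1. *Let $0<\varepsilon<1$. Let $L$ be analytic in the square $|\Re z|,|\Im z|<8$ and real on the real axis, and put $g(s,t):=L(s)-\Re L(s+\mathrm it)$. Suppose that, in this square, $g(s,t')\le g(s,t)$ whenever $|t'|\le\varepsilon|t|$. Then*

$$|L(z)-L(0)-L'(0)z|\le C_\varepsilon L''(0)\qquad(|z|\le3),$$

*where $C_\varepsilon$ depends only on $\varepsilon$.*

PROOF. Subtracting a real linear function does not change $g$, so we assume that $L(0)=L'(0)=0$. Taking $t'=0$ shows that $g\ge0$. Hence $L''(s)=\lim_{t\to0}2g(s,t)/t^2\ge0$. Put $G:=g(0,1)$.

The function

$$\Re L(s+\mathrm it)-\Re L(s+\mathrm it+\mathrm i)=g(s,t+1)-g(s,t)$$

is harmonic and nonnegative for $|s|<8$, $|t|<\varepsilon/2$. Harnack's inequality gives $g(s,1)=O_\varepsilon(G)$ for $|s|\le7$. By the hypothesis, $g(s,t)=O_\varepsilon(G)$ on the rectangle $|s|\le7$, $|t|\le\varepsilon$.

Fix a smooth $\chi\ge0$ that is supported inside this rectangle and equals $1$ for $|s|\le6$, $|t|\le\varepsilon/2$. Since $\Delta g(s,t)=L''(s)$,

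$$\varepsilon\int_{-6}^6L''(s)\,ds\le\iint\chi\,\Delta g=\iint g\,\Delta\chi=O_\varepsilon(G).$$

Thus $\Re L(z)\le L(\Re z)=O_\varepsilon(G)$ for $|z|\le6$. The Borel–Carathéodory inequality now gives

$$L(z)=O_\varepsilon(G)\qquad(|z|\le3).\tag{6.1}$$

It remains to show that $G=O_\varepsilon(L''(0))$, which we do by an argument in the spirit of Marcinkiewicz [11]. Otherwise, after multiplication by constants, there is a sequence of such functions with $G=1$ and $L''(0)\to0$. By (6.1) and Montel's theorem, a subsequence converges locally uniformly in $|z|<3$. Its limit $L_\infty$ satisfies $\Re L_\infty(\mathrm i)=-1$, so

$$L_\infty(z)=bz^k+O(|z|^{k+1})\qquad(z\to0)$$

for some real $b\ne0$ and some $k\ge3$. Also $\Re L_\infty(z)\le L_\infty(\Re z)$. Letting $z\to0$ along rays gives $b(\cos^k\theta-\cos k\theta)\ge0$ for all $\theta$. This is impossible, since the expression in parentheses is positive at $\theta=\pi/k$ and negative at $\theta=2\pi/k$. □

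PROOF OF THEOREM 2.3. Put $s_0:=a_0/2$ and $\delta:=a_0/16$, and let $s\ge-s_0$. By (3.1), $L(z):=K(s+\delta z)$ is analytic in the square of Lemma 6.1. For this function,

$$g(u,t)=-\log|\psi_{s+\delta u}(\delta t)|.$$

Proposition 5.1 therefore verifies the hypothesis of the lemma, and we obtain

$$|K(s+z)-K(s)-\mu_sz|\le C\sigma_s^2\qquad(|z|\le3\delta).$$

Cauchy's estimates give (2.2).

By Taylor expansion, there is then an absolute $t_0>0$ such that $|\psi_s(t')|\le e^{-\sigma_s^2t'^2/4}$ for $|t'|\le t_0$. For $|t|\le\pi$, apply Proposition 5.1 with $t':=\min(\varepsilon,t_0/\pi)\,t$. This proves (2.3). □

**7. Proofs of Theorems 2.1, 2.2 and 2.4 and Corollary 2.5.**

PROOF OF THEOREM 2.4. By (2.2), the coefficients of $P_j$ are $O_j(1)$. The assertion is therefore trivial for bounded $\sigma_s$, and we assume that $\sigma_s$ is large. Fourier inversion gives

$$\sigma_s\mathbb P_s(Z=m)=\frac1{2\pi}\int_{-\pi\sigma_s}^{\pi\sigma_s}e^{-\mathrm ivx}\,e^{-\mathrm iv\mu_s/\sigma_s}\psi_s(v/\sigma_s)\,dv.$$

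By (2.2), the left-hand side of (2.4), with $\mathrm iv$ in place of $v$, is analytic in $\eta$ and $O(1)$ for $|\eta|\le c(1+|v|)^{-3}$. For $|v|\le\sigma_s^{1/4}$, the point $\eta=1/\sigma_s$ lies within half this radius. Hence

$$e^{-\mathrm iv\mu_s/\sigma_s}\psi_s(v/\sigma_s)=e^{-v^2/2}\bigg(\sum_{j=0}^\ell\frac{P_j(\mathrm iv)}{\sigma_s^j}+O_\ell\Big(\frac{(1+|v|)^{3\ell+3}}{\sigma_s^{\ell+1}}\Big)\bigg).$$

The remainder integrates to $O_\ell(\sigma_s^{-\ell-1})$. By (2.3), the range $\sigma_s^{1/4}<|v|\le\pi\sigma_s$ contributes $O(e^{-c\sqrt{\sigma_s}})$. The integrals of the main terms can be extended to $\mathbb R$ with error $O_\ell(e^{-c\sqrt{\sigma_s}})$. The result follows from

$$\frac1{2\pi}\int_{\mathbb R}(\mathrm iv)^ke^{-\mathrm ivx-v^2/2}\,dv=H_k(x)\varphi(x).\qquad\square$$

PROOF OF THEOREM 2.1. Take $s=0$ and $\ell=0$ in Theorem 2.4. □

PROOF OF THEOREM 2.2. By (2.2), $|(\log K'')'|\le C$ on $[-s_0,\infty)$. Therefore

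$$\sigma_s^2=\sigma^2e^{O(|s|)}\qquad(|s|\le s_0),\tag{7.1}$$

and $K'([-s_0,s_0])$ contains $[\mu-c_1\sigma^2,\mu+c_1\sigma^2]$ for some absolute $c_1>0$. Moreover, $K'$ is strictly increasing and tends to $m^*$ at $+\infty$. Thus $K'(s)=m$ has a unique solution, and $s\ge-s_0$. Apply Theorem 2.4 with $\ell=1$, noting that $x=0$ and $Q_1(0)=0$. □

PROOF OF COROLLARY 2.5. Write $x=x_m$. If $|x|\le c_1\sigma$, the solution of $K'(s)=m$ lies in $[-s_0,s_0]$. By (7.1), $s=O(|x|/\sigma)$, and then $\sigma s=x+O(x^2/\sigma)$. Hence

$$K(s)-sm=-\tfrac12x^2+\tfrac12(\sigma s-x)^2+O(\sigma^2|s|^3)=-\tfrac12x^2+O(|x|^3/\sigma).$$

Together with (2.1) and (7.1), this proves (2.5).

For the sum, we may assume that $\sigma$ is large. By (2.5), each term with $|x_m|\le\sigma^{1/3}$ is $O(\sigma^{-2}(1+|x_m|^3)\varphi(x_m))$, and these terms add up to $O(1/\sigma)$. By (2.2), $\mathbb E(Z-\mu)^4=O(\sigma^4)$, so $\mathbb P(|Z-\mu|>\sigma^{4/3})=O(\sigma^{-4/3})$. The remaining normal terms satisfy the same bound. □

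**8. The lower tail.** Far enough below the mean, the tilted law can split between two very different kinds of allocation.

PROOF OF THEOREM 2.6. Let $N$ be a large multiple of $20$. Take $N$ *left* urns and $2N$ *right* urns. Join each right urn to $50$ distinct left urns, in such a way that every set of $N/2$ right urns has more than $0.9N$ neighbors. This is possible, since independent uniform choices fail with probability at most $2^{3N}(0.9)^{25N}<1$.

For each of the $100N$ edges, throw one ball. It falls into the left endpoint with probability $p:=1/32$, and into the right endpoint with probability $q:=31/32$.

We first show that $\sigma^2\ge cN$. For a right urn $j$, let

$$\xi_j:=\prod_{e\ni j}\frac{\mathbf 1_{\{\text{ball }e\text{ goes left}\}}-p}{\sqrt{pq}}.$$

These variables are centered and orthonormal. The occupancy of any urn other than $j$ depends on at most one of the $50$ balls at $j$, so its indicator is orthogonal to $\xi_j$. Hence $\mathbb E(Z\xi_j)=-(pq)^{25}$, and Bessel's inequality gives $\sigma^2\ge2N(pq)^{50}$.

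If $Z\le1.5N$, then at least $N/2$ right urns are empty. All their neighbors are occupied, so at most $0.6N$ right urns are occupied. Thus at least $1.4N$ right urns are empty, and

$$\mathbb P(Z\le1.5N)\le4^Np^{70N}.\tag{8.1}$$

Let $k=(2-\beta)N$ be an integer with $0.5\le\beta\le0.6$. If all balls go left, then $Z\le N$; if all go right, then $Z=2N$. For $s\le0$, it follows that

$$\mathbb Ee^{s(Z-k)}\ge\max\big(p^{100N}e^{s(N-k)},\,q^{100N}e^{s(2N-k)}\big)\ge p^{60N}q^{50N},\tag{8.2}$$

where we bounded the maximum from below by the geometric mean with weights $\beta$ and $1-\beta$. For $s\ge0$ the final bound holds as well, since $\mathbb Ee^{s(Z-k)}\ge q^{100N}$. By (8.1), for every real $s$,

$$\mathbb P_s(Z=k)\le(4p^{10}q^{-50})^N\le2^{-N}\qquad(1.4N\le k\le1.5N).\tag{8.3}$$

Now take $m:=1.45N$. Since $\mu\le3N$, we have $m\ge\mu-C\sigma^2$. As $m$ lies strictly between the extreme values of $Z$, the equation $K'(s)=m$ has a solution. This solution minimizes $\mathbb Ee^{s(Z-m)}$, so the minimum is at most $1$, and the first term of the maximum in (8.2) gives $s\ge-C$. By (8.3) and $Z\le3N$, we have $\sigma_s\asymp N$. Finally, $\sigma_s\mathbb P_s(Z=m)=O(N2^{-N})\to0$. □

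REMARK 8.1 (*Identically distributed balls*). Even in this case, Theorem 2.4 cannot hold uniformly over all real $s$. Let each $X_i$ equal $0$ with probability $p$ and be uniform on $(0,1)$ otherwise. If $B$ is the number of zeros, then $Z=n-(B-1)_+$. Take $p/(1-p)=e^s=2^{-n}$. After tilting, the value $B=0$ has relative weight $1$, and each value $B=k\ge1$ has relative weight $2^{-n}\binom nk$. Thus $Z/n$ converges under $\mathbb P_s$ to the uniform law on $\{1/2,1\}$.

**9. Allocation by groups.** The proofs also cover a weighted form of the scheme of Vatutin and Mikhailov [22]. Let $\mathcal J$ be finite, and let $S_1,\dots,S_n$ be independent random subsets of $\mathcal J$. Suppose that $S_i$ has a fixed size $k_i$, and that $\mathbb P(S_i=S)$ is proportional to $\prod_{j\in S}p_{ij}$ for $|S|=k_i$, where the weights $p_{ij}\ge0$ are arbitrary.

THEOREM 9.1. *Theorems 2.1–2.4 and Corollary 2.5 hold, with the same constants, for $Z:=|S_1\cup\dots\cup S_n|$.*

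PROOF. Sections 6 and 7 use the model only through Propositions 3.2 and 5.1.

For Proposition 3.2, we extend Lemma 3.1(i) to the vector $(\mathbf 1_{\{j\notin S_i\}})_j$. Variables with $p_{ij}=0$ can be set equal to $1$, so assume that all $p_{ij}>0$. If $F$ is stable, then

$$r(z):=\sum_{S\subseteq\mathcal J}F(\mathbf 1_{\mathcal J\setminus S})\prod_{j\in S}(p_{ij}z)=F\bigg(\Big(\frac1{1+p_{ij}z}\Big)_j\bigg)\prod_j(1+p_{ij}z)$$

has no zeros with $\Re z\ge0$. It has degree $|\mathcal J|$, since $F(0)\ne0$. By the Gauss–Lucas theorem, $r^{(k_i)}(0)\ne0$. This number is a positive multiple of the required average.

For Proposition 5.1, take independent copies $S_i'$. Match $S_i\setminus S_i'$ with $S_i'\setminus S_i$ by a uniformly random bijection, independently for each $i$. Let $\mathcal G$ record, for each $i$, the set $S_i\cap S_i'$ and the unordered matched pairs. Exchanging the two members of a pair between $S_i$ and $S_i'$ does not change the probability of the outcome. Given $\mathcal G$, the pairs are therefore independent rigid links. Discard the slots in urns that belong to some $S_i\cap S_i'$, and conclude as in Section 5. □
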